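\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\bideg}{\operatorname{bideg}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ZP}{\mathcal Z_P}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Sing}{\mathcal S}

\begin{document}

\title{Face rings and a de Rham theorem for moment-angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple polytope $P$ with $m$ facets defines a manifold $\ZP$ with an action
of the torus $T^m$. The theorem of Buchstaber and Panov identifies the
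cohomology ring of $\ZP$ with the cohomology of the Koszul algebra of the
face ring of $P$. We show that this Koszul algebra is exactly the algebra of
global sections of an acyclic resolution of the constant sheaf on $\ZP$. The
theorem then follows in the same way as de Rham's theorem, over any
commutative ring. The proof needs no cell decomposition, no approximation of
the diagonal and no truncation of the Koszul algebra. It applies without
change to all moment-angle complexes and to complements of complex coordinate
subspace arrangements.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the cohomology ring of the {\it moment-angle
manifold} $\ZP$, which Davis and Januszkiewicz~\cite{DJ} associated with a
simple polytope~$P$. The main theorem of Buchstaber and
Panov~\cite[Theorem~4.6]{BP1} states that, over a field $k$, this ring is the
cohomology of the {\it Koszul algebra} $k(P)\otimes\Lambda[u_1,\ldots,u_m]$,
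$du_i=v_i$, where $k(P)$ is the face ring. Our aim is a simpler proof of this
theorem.

The argument of~\cite{BP1} rests on the Eilenberg--Moore theorem. Its
treatment of products was later found to be incorrect; see
\cite[\S1]{Fr2} for the history. Complete proofs, valid over the integers and
for all simplicial complexes, were given by Franz~\cite{Fr1} and by Baskakov,
Buchstaber and Panov~\cite{BBP}. The latter has become the standard
one~\cite[\S4.5]{BP2}. For $\ZP$ it has four steps. A cubical subdivision of
$P$ presents $\ZP$ as a union of products of discs and circles. A cochain
homotopy shows that the Koszul algebra may be truncated by the relations
$v_i^2=u_iv_i=0$. The truncated algebra is identified additively with
cellular cochains. Finally, a cellular approximation of the diagonal is
constructed in order to compare the products. The short proof of
Franz~\cite{Fr3} also works with the union of products and with the truncated
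algebra. It obtains the product from the compatibility of the shuffle map
with the Alexander--Whitney diagonal, and it makes the two comparisons by
Mayer--Vietoris inductions.

We use none of these steps. Slit the plane $\C$ along the positive ray, and
let $u$ stand for the ray and $v$ for its endpoint. The differential of a
locally constant function on the slit plane is its jump across the ray, and
$du=v$. This gives a multiplicative resolution of the constant sheaf on $\C$
(Lemma~\ref{local}). The tensor product of $m$ copies is a resolution on
$\ZP\subset\C^m$ with one summand for each monomial in the $u_i$ and $v_i$.
The cohomology of a summand is that of an intersection of facets of $P$,
which is convex or empty. So the resolution is acyclic, and its algebra of
global sections {\it is} the Koszul algebra (Lemma~\ref{global}). These two
lemmas and the abstract de Rham theorem make up the proof of the ring
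isomorphism (Theorem~\ref{main}). In place of cellular or simplicial methods
we need three textbook facts about sheaves, which are stated in
section~\ref{sheaves}.

The proof gives at the same time the stronger result of Franz~\cite{Fr3} that
the Koszul algebra is a model for the singular cochain algebra. It also
treats moment-angle complexes and complements of coordinate subspace
arrangements directly, with no need to compare these spaces with each other
(Corollary~\ref{general}).

The resolution appears to be new, but several ideas behind it are not.
Reduction to a single coordinate by tensor products is used in~\cite{BBP}
and~\cite{Fr3}, and our ray and its endpoint are dual to the cells of
dimensions one and two in~\cite{BBP}. The cochain algebra of a segment, which
is one of our stalks, underlies the calculations for real moment-angle
complexes in~\cite{Ca} and~\cite{Fr3}. Sheaves were applied to the cohomology
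algebras of general subspace arrangements by Deligne, Goresky and
MacPherson~\cite{DGM}. The material of sections~\ref{defs} and~\ref{sheaves}
is standard.

\section{Constructions and definitions}
\label{defs}

Throughout, $k$ is a commutative ring with unit, and cochains and tensor
products are taken over $k$. A {\it dga} is an associative unital differential
graded $k$-algebra in non-negative degrees; it need not be commutative. Tensor
products of dgas follow the usual sign rule. We write $[m]=\{1,\ldots,m\}$ and
$\R_+=[0,\infty)$.

\subsection{The face ring and its Koszul algebra.}

Let $P$ be a simple $n$-dimensional polytope with facets $F_1,\ldots,F_m$.
For $\sigma\subset[m]$ put $F_\sigma=\bigcap_{i\in\sigma}F_i$, with
$F_\emptyset=P$.

\begin{definition}
The {\it face ring} of $P$ is
$$
  k(P)=k[v_1,\ldots,v_m]\Big/
  \Bigl(\,\prod_{i\in\sigma}v_i\;:\;F_\sigma=\emptyset\Bigr).
$$
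Its {\it Koszul algebra} is the dga $k(P)\otimes\Lambda[u_1,\ldots,u_m]$ with
$$
  \bideg v_i=(0,2),\quad \bideg u_i=(-1,2),\quad du_i=v_i,\quad dv_i=0,
$$
graded by total degree.
\end{definition}

Let $W=k[v]\otimes\Lambda[u]$, where $\deg u=1$, $\deg v=2$ and $du=v$. This
dga has exactly one monomial $e_p$ in each degree $p\ge0$, namely
$e_{2j}=v^j$ and $e_{2j+1}=uv^j$. The dga
$W^{\otimes m}=k[v_1,\ldots,v_m]\otimes\Lambda[u_1,\ldots,u_m]$ is the Koszul
resolution of $k$ over $k[v_1,\ldots,v_m]$. Hence the cohomology of the Koszul
algebra is the algebra $\Tor_{k[v_1,\ldots,v_m]}\bigl(k(P),k\bigr)$.

\subsection{The manifold defined by a simple polytope.}

\begin{definition}[\cite{DJ}]
$\ZP=(T^m\times P)/\!\sim$, where $(t,y)\sim(t',y')$ if and only if $y=y'$
and $t_i=t'_i$ for every $i$ with $y\notin F_i$.
\end{definition}

The $m$ affine functions defining the facets embed $P$ in $\R^m_+$ in such a
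way that $F_i=P\cap\{y_i=0\}$. The fibres of the map
$T^m\times P\to\C^m$, $(t,y)\mapsto(t_1y_1,\ldots,t_my_m)$, are then the
equivalence classes of $\sim$. By compactness we may identify $\ZP$ with the
image (compare~\cite[Chapter~6]{BP2}):
\begin{equation}
\label{model}
  \ZP=\bigl\{z\in\C^m:\ (|z_1|,\ldots,|z_m|)\in P\bigr\}.
\end{equation}
This space is a manifold, and so is locally contractible. Indeed, for each
vertex $F_\sigma$ the functions $z_i$ ($i\in\sigma$) and $z_j/|z_j|$
($j\notin\sigma$) identify their common domain with an open subset of
$\C^n\times T^{m-n}$, and these domains cover $\ZP$.

\section{The abstract de Rham theorem}
\label{sheaves}

All spaces in this section are metrizable. We write $k_Z$ for the constant
sheaf on $Z$, and $\Gamma$ for global sections, taken degree by degree. A
sheaf is {\it acyclic} if its cohomology vanishes in positive degrees. We use
the following facts.

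\begin{enumerate}
\item[(S1)] A morphism between two resolutions of $k_Z$ by acyclic sheaves
which is the identity on $k_Z$ induces a quasi-isomorphism of the complexes of
global sections \cite[\S II.4]{Br}.

\item[(S2)] Let $s\colon X\to Z$ be a closed continuous map with finite fibres.
The stalk of $s_*k_X$ at $z$ is the module of functions $s^{-1}(z)\to k$, and
$H^*(Z;s_*k_X)=H^*(X;k_X)$. For contractible $X$ the latter is $k$,
concentrated in degree zero \cite[\S\S II.10--11]{Br}.

\item[(S3)] Let $Z$ be locally contractible, and let $\Sing$ be the
sheafification of the presheaf $V\mapsto C^*(V)$ of singular cochains. Then
$\Sing$ is a resolution of $k_Z$, the map $C^*(Z)\to\Gamma(\Sing)$ is a
quasi-isomorphism, and every sheaf of $\Sing^0$-modules is acyclic
\cite[\S III.1 and \S II.9]{Br}.
\end{enumerate}

None of these facts concerns products in cohomology. The multiplicative
statement follows from them by the familiar device of tensoring two
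resolutions (compare~\cite[\S10]{FHT}).

\begin{proposition}
\label{derham}
Let $\A$ be a sheaf of dgas on a locally contractible space $Z$. Suppose that
\begin{enumerate}
\item[(a)] for every $z\in Z$ the unit $k\to\A_z$ is a homotopy equivalence of
complexes of $k$-modules;
\item[(b)] every sheaf $\A^r$ is acyclic.
\end{enumerate}
Then the natural dga homomorphisms
$\Gamma(\A)\to\Gamma(\A\otimes\Sing)\leftarrow C^*(Z)$ are
quasi-isomorphisms. In particular, $H^*(Z;k)\cong H[\Gamma(\A),d]$ as graded
algebras.
\end{proposition}

\begin{proof}
The cup product makes $\Sing$ a sheaf of dgas, and the maps
$a\mapsto a\otimes1$ and $c\mapsto1\otimes c$ are dga homomorphisms
$\A\to\A\otimes\Sing\leftarrow\Sing$. By~(a) and~(S3), all three complexes
are resolutions of $k_Z$. Their terms are acyclic: those of $\A$ by~(b), and
the others because they are $\Sing^0$-modules. Now apply (S1) and~(S3).
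\end{proof}

\section{Calculation of the cohomology ring of $\ZP$}

\subsection{A resolution of the constant sheaf on the plane.}

Put
$$
  L_0=\{w\in\C:\operatorname{Im}w\ge0\},\qquad L_1=\R_+,\qquad
  L_p=\{0\}\quad\text{for }p\ge2,
$$
and let $s(w)=w^2$. The map $s\colon L_0\to\C$ glues together the two halves
of the real axis. Thus $L_0$ is the plane slit along $\R_+$, and for $w>0$ the
points $w$ and $-w$ lie opposite each other on the two banks of the slit.

\begin{definition}
Let $\W^p=s_*k_{L_p}$ for $p\ge0$. A section of $\W^p$ over an open set
$V\subset\C$ is a locally constant function
$f\colon\{w\in L_p:w^2\in V\}\to k$, and we write it as $fe_p$. Define
\begin{align*}
  (fe_p)(ge_q)&=f(w)\,g\bigl((-1)^pw\bigr)\,e_pe_q, && w\in L_{p+q},\\
  d(fe_0)&=\bigl(f(-w)-f(w)\bigr)\,u, && w\in L_1,\\
  d(fe_p)&=f(w)\,de_p\quad\text{for }p\ge1, && w\in L_{p+1},
\end{align*}
where $e_pe_q$ and $de_p$ are computed in $W$.
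\end{definition}

These formulae make sense because the sets $L_p$ decrease and
$-L_{p+1}\subset L_p$. They commute with restriction to smaller open sets. On
sections with constant coefficients they are the operations of $W$, so we have
a homomorphism $W\to\Gamma(\W)$.

The next statement plays the part of the Poincar\'e lemma.

\begin{lemma}
\label{local}
$\W$ is a sheaf of dgas, and the unit $k\to\W_z$ is a homotopy equivalence for
every $z\in\C$.
\end{lemma}

\begin{proof}
The dga identities can be checked on stalks. There are three cases.

If $z\notin\R_+$, then $\W_z=k$.

If $z>0$, then $\W_z$ is the simplicial cochain algebra of a segment. Namely,
a germ of degree zero is a pair $(a,b)=\bigl(f(\sqrt z),f(-\sqrt z)\bigr)$, we
have $\W_z=k^2\oplus ku$, and
$$
  (a,b)\,u=au,\qquad u\,(a,b)=bu,\qquad d(a,b)=(b-a)\,u.
$$
The Leibniz rule is the identity $bb'-aa'=(b-a)b'+a(b'-a')$.

If $z=0$, then all germs of coefficients are constant, and $\W_z=W$.

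In each case the complex $\W_z$ is the direct sum of $k\cdot1$ and of
contractible complexes $k\xrightarrow{\,\cong\,}k$. These are given by
$(0,1)\mapsto u$ in the second case and by $uv^j\mapsto v^{j+1}$, $j\ge0$, in
the third.
\end{proof}

\subsection{The Koszul algebra as an algebra of global sections.}

Let $\pi_i\colon\ZP\to\C$ be the coordinate projections in~(\ref{model}).
Consider the sheaf of dgas
$$
  \A=\pi_1^{-1}\W\otimes\cdots\otimes\pi_m^{-1}\W
$$
on $\ZP$. Its stalk at $z$ is $\W_{z_1}\otimes\cdots\otimes\W_{z_m}$. The map
$W\to\Gamma(\W)$ gives a homomorphism of dgas $W^{\otimes m}\to\Gamma(\A)$.

\begin{lemma}
\label{global}
The sheaves $\A^r$ are acyclic, and the homomorphism
$W^{\otimes m}\to\Gamma(\A)$ induces an isomorphism of dgas
$$
  k(P)\otimes\Lambda[u_1,\ldots,u_m]\cong\Gamma(\A).
$$
\end{lemma}

\begin{proof}
The sheaf $\A^r$ is the finite direct sum, over the monomials
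$\mu=e_{p_1}\otimes\cdots\otimes e_{p_m}$ of degree $r$ in $W^{\otimes m}$, of
the sheaves $\A^\mu=\bigotimes_i\pi_i^{-1}\W^{p_i}$. Fix $\mu$, and put
\begin{gather*}
  \sigma=\{i:p_i\ge2\}=\{i:v_i\text{ divides }\mu\},\\
  X=\bigl\{w\in L_{p_1}\times\cdots\times L_{p_m}:\
  (w_1^2,\ldots,w_m^2)\in\ZP\bigr\}.
\end{gather*}
Coordinatewise squaring $s\colon X\to\ZP$ is proper, hence closed. Its fibre
over $z$ is the product of the finite sets $\{w\in L_{p_i}:w^2=z_i\}$.
By~(S2), the map
$$
  \A^\mu\to s_*k_X,\qquad
  f_1e_{p_1}\otimes\cdots\otimes f_me_{p_m}\mapsto f_1(w_1)\cdots f_m(w_m),
$$
is therefore bijective on stalks, and $H^*(\ZP;\A^\mu)=H^*(X;k_X)$. The
section defined by $\mu$ corresponds to the constant function $1$.

Multiply the argument $\arg w_i\in[0,\pi]$ of each non-zero coordinate by a
parameter decreasing from $1$ to $0$. This homotopy preserves every $|w_i|$,
so it is continuous and, by~(\ref{model}), stays in $X$. It is a deformation
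retraction of $X$ onto $X\cap\R^m_+$, which $s$ maps homeomorphically onto
$$
  \{y\in P:\ y_i=0\text{ for }i\in\sigma\}=F_\sigma.
$$
The set $F_\sigma$ is contractible or empty. Hence $\A^\mu$ is acyclic, and
$\Gamma(\A^\mu)$ is free of rank one with generator $\mu$ if
$F_\sigma\ne\emptyset$, and zero otherwise. So $W^{\otimes m}\to\Gamma(\A)$ is
onto, and its kernel is spanned by the monomials with $F_\sigma=\emptyset$.
This is the ideal generated by the relations of $k(P)$.
\end{proof}

We can now prove the theorem of Buchstaber and Panov. Let
$B_TP=ET^m\times_{T^m}\ZP$ denote the Borel construction.

\begin{theorem}
\label{main}
For every simple polytope $P$ and every commutative ring $k$ there are
isomorphisms of graded algebras
$$
  H^*(\ZP;k)\cong H\bigl[k(P)\otimes\Lambda[u_1,\ldots,u_m],d\bigr]
  \cong\Tor_{k[v_1,\ldots,v_m]}\bigl(k(P),k\bigr).
$$
If $k$ is a field, the Leray--Serre spectral sequence of the principal
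$T^m$-bundle $\ZP\times ET^m\to B_TP$ has $E_3=E_\infty$.
\end{theorem}

\begin{proof}
A tensor product of homotopy equivalences is a homotopy equivalence, so $\A$
satisfies condition~(a) of Proposition~\ref{derham} by Lemma~\ref{local}.
Lemma~\ref{global} gives condition~(b) and identifies $\Gamma(\A)$. This
proves the first isomorphism. The second was noted in section~\ref{defs}.

For the last assertion only, we need the cohomology of the base. By
\cite[Theorem~4.8]{DJ}, the map $H^*(BT^m;k)\to H^*(B_TP;k)$ is the projection
$k[v_1,\ldots,v_m]\to k(P)$. Since our bundle is induced from the universal
one, $(E_2,d_2)$ is the Koszul algebra. By the first isomorphism, $E_3$ and
$E_\infty$ have the same finite dimension in each total degree. Hence all
further differentials vanish.
\end{proof}

\begin{example}
Let $P$ be a segment. Then $\ZP=\{|z_1|+|z_2|=1\}\cong S^3$ and
$k(P)=k[v_1,v_2]/(v_1v_2)$. The sections $v_1$ and $v_2$ are supported on the
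two circles $\{z_i=0\}$ of the Hopf link, and $v_1v_2=0$ because these circles
are disjoint. The section $u_i$ is supported on the disc $\{z_i\in\R_+\}$
spanning the $i$th circle. The generator $u_1v_2$ of $H^3$ is supported at the
single point where the first disc meets the second circle.
\end{example}

\subsection{Moment-angle complexes and complements of arrangements.}

Let $K$ be any simplicial complex on $[m]$, with $\emptyset\in K$. Its face
ring $k(K)$ is the quotient of $k[v_1,\ldots,v_m]$ by the monomials
$\prod_{i\in\sigma}v_i$ with $\sigma\notin K$. The corresponding moment-angle
complex and arrangement complement are
$$
  \mathcal Z_K=\bigl\{z\in(D^2)^m:\{i:|z_i|<1\}\in K\bigr\},\qquad
  U(K)=\bigl\{z\in\C^m:\{i:z_i=0\}\in K\bigr\}.
$$
The same proof recovers the general form of the theorem
\cite{Fr1,BBP,Fr3}.

\begin{corollary}
\label{general}
Let $Z$ be $\mathcal Z_K$ or $U(K)$. Then $C^*(Z)$ and
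$k(K)\otimes\Lambda[u_1,\ldots,u_m]$ are connected by quasi-isomorphisms of
dgas, naturally with respect to inclusions of subcomplexes. In particular,
$H^*(Z;k)\cong\Tor_{k[v_1,\ldots,v_m]}\bigl(k(K),k\bigr)$ as graded algebras.
\end{corollary}

\begin{proof}
The space $Z$ is a finite cell complex or an open subset of $\C^m$, so it is
locally contractible. It has the form~(\ref{model}), with $Y=Z\cap\R^m_+$ in
place of $P$. The set $F_\sigma=\{y\in Y:y_i=0\text{ for }i\in\sigma\}$ is
empty if $\sigma\notin K$. If $\sigma\in K$, it is star-shaped about the point
whose coordinates are $0$ on $\sigma$ and $1$ elsewhere, and so it is
contractible. Nothing else about $P$ was used in Lemma~\ref{global}, so
Proposition~\ref{derham} applies as before. The maps in that proposition and
in Lemma~\ref{global} commute with restriction to the subspace defined by a
subcomplex of $K$.
\end{proof}

\end{document}
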